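\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\dout}{\delta^{\mathrm{out}}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{\huge\textbf{Halfluent Flows with Constant Congestion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A flow toward a set of~$k$ sinks is \emph{halfluent} if every vertex either forwards its entire load along one arc or divides it equally between two arcs. We show that every flow of vertex congestion~$1$ can be turned, in polynomial time, into a halfluent flow of congestion less than~$5$. This settles the question, going back to Donovan, Shepherd, Vetta, and Wilfong (2007), whether the congestion gap of halfluent flows is bounded. The best bound previously known was~$1+\ln k$, inherited from confluent flows. Our algorithm adapts the idea of Debgupta, Morell, and Skutella (2026) to split flow where the search for an alternating cycle gets trapped in a tree. We also obtain halfluent flows of constant congestion and nearly optimal cost, and we determine, up to a constant factor, the congestion gap when only a given number of vertices may split their flow.
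\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the classical theory of network flows (see, e.g.,~\cite{AMO}), a vertex may distribute its flow over its outgoing arcs in any proportions. Routers in packet networks have less freedom. For each destination, a router stores a short list of next hops, and under the widely used equal-cost multipath rule (ECMP) each of them receives the same share of the traffic. One would like to know how much congestion these restrictions cause.

With arbitrary link capacities, the loss can be large. Fortz and Thorup~\cite{FT} show that the best routing with equal splitting can be worse than an optimal flow by a factor that grows with the size of the network. Chiesa, Kindler, and Schapira~\cite{CKS} show that the best ECMP routing is \textsf{NP}-hard to approximate within any constant factor. A separate line of research, begun by Chen, Rajaraman, and Sundaram~\cite{CRS}, considers a single destination and routers of equal capacity. In this model, the effect of bounding the number of next hops is well understood, but the effect of equal splitting has remained open. We refer to the survey of Shepherd~\cite{Shepherd} and the thesis of S\'eguin-Charbonneau~\cite{Seguin} for background.

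\paragraph{Halfluent flows.}
An instance consists of a digraph~$D=(V,A)$, a set~$S\subseteq V$ of~$k\geq1$ \emph{sinks} without outgoing arcs, and demands~$d\in\mathbb{R}^V_{\geq0}$. For~$x\in\mathbb{R}^A_{\geq0}$, the \emph{load} of a vertex~$v$ is
\[
\ell_x(v)\coloneqq d_v+\sum_{a\in\din(v)}x_a .
\]
We call~$x$ a \emph{flow} if~$\sum_{a\in\dout(v)}x_a=\ell_x(v)$ for all~$v\in V\setminus S$. Its \emph{congestion} is~$\max_{v\in V}\ell_x(v)$, and its \emph{support} is the set of arcs with positive flow. The model covers a single uncapacitated destination~$t$: subdivide each arc entering~$t$ by a new sink, and delete~$t$.

A flow is \emph{confluent} if every vertex has at most one outgoing arc in the support, and \emph{bifurcated} if every vertex has at most two. A bifurcated flow is \emph{halfluent} if any two support arcs with a common tail carry the same amount. To stress that a flow need not have any of these properties, we call it \emph{fractional}. The \emph{congestion gap} of a class of flows is the supremum of the least congestion achievable within the class, taken over all instances that admit a fractional flow of congestion~$1$.

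\paragraph{Confluent and bifurcated flows.}
Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram, and Vetta~\cite{CKLRSV} prove that a fractional flow of congestion~$1$ can be turned into a confluent flow of congestion at most~$1+\ln k$. They also construct, for every~$k$, an instance that has a fractional flow of congestion~$1$ and no confluent flow of congestion below the harmonic number~$H_k$. For non-uniform capacities, see~\cite{SVW,SV}.

Donovan, Shepherd, Vetta, and Wilfong~\cite{DSVW} discovered that a second outgoing arc removes the logarithm: the congestion gap of bifurcated flows is exactly~$2$, and a bifurcated flow within this bound can be found efficiently. Their solutions, however, may use arbitrarily lopsided splitting ratios. Their work leaves open whether the gap is still bounded when the two arcs must carry equal amounts; see also~\cite{Shepherd}. To the best of our knowledge, the only bounds known for halfluent flows have been the lower bound~$2$, which holds because halfluent flows are bifurcated, and the upper bound~$1+\ln k$, which holds because confluent flows are halfluent.

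\paragraph{Contribution and outline.}
We prove that the congestion gap of halfluent flows is at most~$5$ (Theorem~\ref{thm:main}). The proof is a combinatorial algorithm, and it gives a $5$-approximation for finding a halfluent flow of minimum congestion. The support of our flow is a forest, even when arc directions are ignored, so flow that has been split never meets again. As a result, the congestion remains bounded if the routers deviate from equal shares. The flow can be realized by ECMP with integral arc weights.

The algorithm builds on the alternating cycles of Dinitz, Garg, and Goemans~\cite{DGG} and on their recent use by Debgupta, Morell, and Skutella~\cite{DMS} for unsplittable transshipments. From the latter work we take the idea that a tree which obstructs the search for a cycle is the place to split flow. What has to be added is a way to ensure that splits occur often enough along every route, and that no two split-off halves ever merge.

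We then turn to two further objectives. With arc costs, we obtain cost at most~$1+\varepsilon$ times the fractional optimum together with congestion~$O(1+1/\varepsilon)$, by combining our theorem with a reduction of Linhares and Swamy~\cite{LS}. If only~$q<k$ vertices may split their flow, we show that the congestion gap is~$\Theta\bigl(1+\log\frac{k}{q+1}\bigr)$.

Section~\ref{sec:review} recalls the earlier techniques and explains the difficulty with equal splitting. Section~\ref{sec:algorithm} describes and analyzes our algorithm. Section~\ref{sec:beyond} treats costs and the number of splitting vertices, and Section~\ref{sec:conclusion} lists open questions.

\section{A short review of alternating cycles and singular digraphs}
\label{sec:review}

This section serves as motivation only; our proofs do not depend on it. We reverse the arc directions of~\cite{DGG,DMS}, so that demands travel toward the sinks.

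\subsection{The algorithms for unsplittable flows and transshipments}

In an acyclic digraph, call a vertex \emph{singular} if it has at most one incoming arc and the same holds for all vertices from which it can be reached. The singular vertices induce a collection of out-trees. The algorithm of Dinitz, Garg, and Goemans~\cite{DGG} repeatedly shifts flow around a cycle of the underlying undirected graph. The cycle is chosen so that flow increases only on arcs with a singular tail. Overload is thereby confined to trees, where it can be controlled.

For unsplittable transshipments, Debgupta, Morell, and Skutella~\cite{DMS} must keep certain flow values fixed, and this forbids some of the cycles. They observe that when their search fails, the part of the network it has explored is essentially a tree, which they call a singular digraph. Their model permits a limited form of splitting, and they use it at this moment: a demand is split, and the tree is settled and removed. The resulting solutions have a forest structure.

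\subsection{The difficulty with equal splitting}

Consider a long path on which every vertex has load~$1$ and a tiny demand~$\gamma$. Each vertex sends~$1-\gamma$ to its successor and~$\gamma$ to a side vertex that it shares with about~$1/\gamma$ other such paths. This flow is already bifurcated. A halfluent flow of constant congestion must use a side arc at least once in every~$O(1/\gamma)$ steps, since otherwise the demands pile up. Each use sends at least half of the current load, so only a few paths can use any one side vertex. Moreover, the side vertices may lie on further paths, and then each decision changes which demands travel together later on.

We resolve this competition by shifting flow along alternating cycles, starting from the vertices without incoming arcs. A vertex is allowed to split as soon as two of its out-neighbors have load at least~$1$ and no other incoming arc. These are the configurations that would trap our search. They are also safe places to split, because two streams of size at least~$1$ cannot merge at a vertex of load at most~$1$.

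\section{The Splitting Algorithm for halfluent flows}
\label{sec:algorithm}

We are given a flow~$x$ of congestion at most~$1$. Canceling flow on directed cycles does not increase any load. After doing so and deleting all arcs without flow, we may assume that~$D$ is acyclic and that~$x$ is positive. Let~$n\coloneqq|V|$ and~$m\coloneqq|A|$.

Our goal is the following structure. A \emph{splitting forest} consists of an arc set~$F\subseteq A$ and a family of disjoint vertex sets, called \emph{blocks}, that cover all vertices of positive demand. It must have three properties.
\begin{enumerate}[(F1)]\itemsep0ex
\item Every block~$B$ has a \emph{root}, and~$F$ contains a spanning tree of~$B$ directed toward the root.
\item Every root that is not a sink is the tail of exactly two further arcs of~$F$, each of which ends in a block. These are the \emph{splitting arcs}, and their tails are the \emph{splitting vertices}. There are no other arcs in~$F$.
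\item Every block is entered by at most one splitting arc.
\end{enumerate}
The \emph{weight} of the splitting forest is the maximum of~$d(B)\coloneqq\sum_{v\in B}d_v$ over its blocks. If a splitting arc leads from the root of~$B'$ into~$B$, we call~$B'$ the \emph{parent} of~$B$.

\begin{lemma}
\label{lem:forest}
Consider a splitting forest of weight at most~$W>0$, and let~$\beta\in[\frac12,1)$. Suppose that every non-root vertex of a block sends its load along its tree arc, and that every splitting vertex divides its load between its two splitting arcs so that neither receives more than a $\beta$-fraction. The resulting flow has congestion less than~$W/(1-\beta)$. Moreover, $F$ contains no undirected cycle, and there are at most~$k-1$ splitting vertices.
\end{lemma}

\begin{proof}
Since~$D$ is acyclic, the rule defines a flow, one vertex at a time in topological order. Vertices outside the blocks have load zero.

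If~$B'$ is the parent of~$B$, then~$F$ contains a directed path of positive length from the root of~$B'$ to the root of~$B$. Hence the parent relation is acyclic. By~(F2) and~(F3), it arranges the blocks in rooted trees in which every inner block has two children and the leaves are the blocks rooted at sinks. This proves the last sentence of the lemma.

The largest load in a block~$B$ is the load~$L(B)$ of its root. If~$B$ has no parent, then~$L(B)\leq W$. If it has parent~$B'$, then~$L(B)\leq W+\beta L(B')$. By induction,~$L(B)<W/(1-\beta)$.
\end{proof}

It therefore suffices to find a splitting forest of weight at most~$5/2$.

\subsection{Description of the Splitting Algorithm}

The algorithm builds~$F$ gradually and maintains a \emph{working network}~$H$ whose vertices are the current blocks. A vertex of~$H$ is \emph{closed} if its root is a sink or has already been given its two splitting arcs. Otherwise it is \emph{open}. The arcs of~$H$ are arcs of~$D$ that lead from the root of an open block into another block, and~$H$ may have parallel arcs. A vertex of~$H$ is \emph{marked} if a splitting arc of~$F$ enters its block.

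Every vertex~$v$ of~$H$ has a \emph{supply}~$b(v)$, and the arcs of~$H$ carry a flow~$y$ for these supplies, with the closed vertices acting as sinks. We write~$\ell(v)\coloneqq b(v)+\sum_{a\in\din(v)}y_a$ for the load of~$v$ in~$H$. The flow~$y$ only guides the construction of~$F$ and is not part of the output.

Initially, all blocks are singletons, and we set~$F\coloneqq\emptyset$, $H\coloneqq D$, $b\coloneqq d$, and~$y\coloneqq x$. At the start and after every iteration, we \emph{clean up}: arcs with~$y_a=0$ are deleted, and open vertices of load zero are discarded together with their blocks and tree arcs. Thus every open vertex has an outgoing arc.

The following terms refer to the current network~$H$. A \emph{source} is a vertex without incoming arcs, and a \emph{merge vertex} is a vertex with at least two. A vertex is \emph{singular} if neither it nor any vertex from which it can be reached is a merge vertex. A vertex is \emph{full} if it has exactly one incoming arc and its load is at least~$1$. An arc is \emph{blocked} if its head is full.

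\paragraph{Contractions.}
Suppose that a vertex~$v$ has exactly one outgoing arc~$a=(v,w)$. We add~$a$ to~$F$ as a tree arc and merge~$v$ into~$w$. The new block has the root of~$w$ and the supply~$b(v)+b(w)$. All other arcs keep their flow. Since~$y_a=\ell(v)$, the new vertex has the load that~$w$ had before.

\paragraph{Splits.}
Suppose that a vertex~$p$ has two blocked outgoing arcs~$a_1$ and~$a_2$. Their heads~$u_1$ and~$u_2$ are distinct, because full vertices have only one incoming arc. We add~$a_1$ and~$a_2$ to~$F$ as splitting arcs, so that~$p$ becomes closed and~$u_1,u_2$ become marked. We increase~$b(u_i)$ by~$y_{a_i}$ for~$i=1,2$, and we delete \emph{all} outgoing arcs of~$p$ from~$H$. Now~$u_1$ and~$u_2$ are sources with unchanged loads.

Other out-neighbors of~$p$ have lost some inflow. To restore flow conservation, we go through the open vertices in topological order and lower the flow on their outgoing arcs until the outflow equals the load. No load increases during a split.

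\paragraph{Augmentations.}
Suppose that neither a contraction nor a split is possible. Then
\begin{equation}
\label{eq:two-arcs}
\text{every open vertex has at least two outgoing arcs, and at most one of them is blocked.}
\end{equation}
If~$H$ has a merge vertex~$w$, we construct a walk that may traverse arcs \emph{forward} or \emph{backward}. Choose a directed path from~$w$ to a closed vertex, possibly of length zero. The walk starts at that closed vertex, follows the path backward to~$w$, and then traverses an incoming arc of~$w$ backward. It continues according to two rules.
\begin{enumerate}[(W1)]\itemsep0ex
\item Suppose that~$v$ is reached along a backward arc~$a$. If~$v$ is not a source, go backward along any incoming arc of~$v$. If~$v$ is a source, go forward along an outgoing arc other than~$a$, choosing an unblocked one if possible.
\item Suppose that~$v$ is reached along a forward arc~$a$. If~$v$ is a merge vertex, go backward along an incoming arc other than~$a$. Otherwise, go forward along an unblocked outgoing arc if~$v$ is open, and stop if~$v$ is closed.
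\end{enumerate}
By~\eqref{eq:two-arcs}, the required arcs exist. As soon as a vertex is visited for the second time, we end the walk and let~$Q$ be its part between the two visits. If the walk stops without repeating a vertex, we let~$Q$ be the entire walk.

We increase~$y$ by~$\Delta$ on the forward arcs of~$Q$ and decrease it by~$\Delta$ on the backward arcs. To define~$\Delta$, let~$\mu$ be the minimum flow on a backward arc of~$Q$, and set
\[
\Delta\coloneqq
\begin{cases}
\mu & \text{if }\mu\leq\frac12,\\[2pt]
\min\bigl\{y_a-\tfrac12 : a \text{ is a backward arc of~$Q$ entering a merge vertex}\bigr\} & \text{if }\mu>\frac12.
\end{cases}
\]
We do not stop the augmentation when the load of a singular vertex reaches~$1$. A later augmentation could lower that load again, so this event would not be lasting progress. The choice of~$\Delta$ guarantees progress while keeping the overshoot below~$\frac12$.

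Algorithm~\ref{alg:splitting} puts the three operations together.

\begin{algorithm}[t]
\caption{Splitting Algorithm\label{alg:splitting}}
\hspace*{\algorithmicindent}\textbf{Input:} Instance~$(D,S,d)$ with~$D$ acyclic, and a flow~$x$ of congestion at most~$1$\\
\hspace*{\algorithmicindent}\textbf{Output:} Splitting forest of weight at most~$5/2$
\begin{algorithmic}[1]
\State Initialize~$F$, $H$, $b$, and~$y$; clean up
\Loop
  \If{some vertex has exactly one outgoing arc}
     \State Contract this arc
  \ElsIf{some vertex has two blocked outgoing arcs}
     \State Split at this vertex
  \ElsIf{$H$ has a merge vertex}
     \State Construct~$Q$ and augment by~$\Delta$
  \Else
     \State For every open vertex, add any two of its outgoing arcs to~$F$ as splitting arcs\label{step:final}
     \State \Return $F$ and the blocks
  \EndIf
  \State Clean up
\EndLoop
\end{algorithmic}
\end{algorithm}

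\subsection{Analysis of the Splitting Algorithm}

Call a vertex~$v$ \emph{protected} if it has exactly one incoming arc, the tail~$r$ of this arc is a source, and~$b(r)+b(v)\leq\frac52$. This property does not depend on~$y$, and it implies~$\ell(v)\leq b(r)+b(v)\leq\frac52$. We show that the following invariants hold at the start of every iteration.

\begin{enumerate}[(i)]\itemsep0ex
\item\label{inv:flow}
The network~$H$ is acyclic, $y$ is a flow for the supplies~$b$, and the supply of every vertex is at least the total demand of its block.
\item\label{inv:nonsingular}
Every non-singular vertex has load at most~$1$.
\item\label{inv:load}
Every vertex has load at most~$\frac32$, or is protected, or is a source with supply at most~$\frac52$. In particular, all loads are at most~$\frac52$.
\item\label{inv:marked}
Every marked vertex is a source with supply at least~$1$, and exactly one splitting arc enters its block.
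\end{enumerate}

The invariants hold initially, since all loads are at most~$1$ and no vertex is marked. We now assume that they hold at the start of an iteration and show that they hold at its end. The first lemma concerns the only situation in which the walk uses a blocked arc in the forward direction.

\begin{lemma}
\label{lem:protected}
Assume~\eqref{eq:two-arcs}. Let~$a$ be an outgoing arc of a source~$r$, and suppose that all other outgoing arcs of~$r$ are blocked. Then~$r$ has exactly one other outgoing arc~$e=(r,u)$, and~$u$ is protected.
\end{lemma}

\begin{proof}
By~\eqref{eq:two-arcs}, there is exactly one other arc~$e$, and~$a$ is not blocked. Thus the head of~$a$ either is a merge vertex or has load less than~$1$. By Invariant~\ref{inv:nonsingular}, we have~$y_a\leq1$ in both cases.

The full vertex~$u$ has~$e$ as its only incoming arc. Suppose that~$u$ is not protected. Then~$\ell(u)\leq\frac32$ by Invariant~\ref{inv:load}, and
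\[
b(r)+b(u)=y_a+y_e+b(u)=y_a+\ell(u)\leq\tfrac52 .
\]
So~$u$ is protected after all.
\end{proof}

\begin{lemma}
\label{lem:walk}
In an augmentation, the following statements hold.
\begin{enumerate}[(a)]\itemsep0ex
\item Ignoring directions, $Q$ is a simple cycle or a simple path between two closed vertices.
\item If a forward arc of~$Q$ enters a merge vertex~$v$, then the next arc of~$Q$ is a backward arc entering~$v$.
\item If a forward arc of~$Q$ enters any other vertex~$v$, then~$v$ is singular, and~$\ell(v)<1$ or~$v$ is protected.
\item Some backward arc of~$Q$ enters a merge vertex. The amount~$\Delta$ is well defined and satisfies~$0<\Delta\leq\min\{\mu,\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walk never leaves a vertex along the arc by which it has just arrived, and it ends at the first repeated vertex at the latest. This gives~(a).

Every maximal sequence of forward arcs of the walk starts at a source and continues only through vertices of in-degree one. Hence the tail of every forward arc is singular. In particular, no forward arc leaves a merge vertex. If~$Q$ is a path, its last vertex is not a merge vertex either. This proves~(b), where the arcs of a cycle are ordered cyclically.

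In~(c), the only incoming arc of~$v$ has a singular tail, so~$v$ is singular. If this arc is unblocked, then~$\ell(v)<1$. Otherwise it was chosen by~(W1) for lack of an alternative, and~$v$ is protected by Lemma~\ref{lem:protected}.

We turn to~(d). If~$Q$ is a path, it contains the incoming arc of~$w$ that was traversed backward at the beginning. If~$Q$ is a cycle, it has both forward and backward arcs, because~$H$ is acyclic. Then some forward arc is followed by a backward arc, and these two distinct arcs enter the same vertex. In both cases a backward arc enters a merge vertex. The bounds on~$\Delta$ are clear if~$\mu\leq\frac12$. If~$\mu>\frac12$, then every backward arc entering a merge vertex carries flow in~$(\frac12,1]$ by Invariant~\ref{inv:nonsingular}, so~$0<\Delta\leq\frac12<\mu$.
\end{proof}

An augmentation can raise the load of a vertex only if a forward arc enters it. By Lemma~\ref{lem:walk}(b), the increase is canceled at merge vertices. Therefore,
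\begin{equation}
\label{eq:increase}
\text{an augmentation raises loads only at the vertices in Lemma~\ref{lem:walk}(c), and by at most~$\tfrac12$.}
\end{equation}

\begin{proof}[Proof of Invariant~\ref{inv:flow}]
Contracting the only outgoing arc of a vertex creates no directed cycle, and the other operations add no arcs. Contractions and splits preserve flow conservation by construction. An augmentation preserves conservation at open vertices by Lemma~\ref{lem:walk}(a), and it keeps~$y$ nonnegative because~$\Delta\leq\mu$. Supplies are added up when blocks are merged, and they never decrease.
\end{proof}

\begin{proof}[Proof of Invariant~\ref{inv:nonsingular}]
When~$v$ is contracted into~$w$, we identify the new vertex with~$w$. With this convention, no operation raises the load of a non-singular vertex; for augmentations this is~\eqref{eq:increase}. It remains to check that singular vertices stay singular.

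This is clear when arcs are deleted. Consider the contraction of~$v$ into~$w$, and let~$z\neq v$ be singular. Let~$Z$ be the set of vertices from which~$z$ can be reached, including~$z$. Since~$(v,w)$ is the only outgoing arc of~$v$, the set~$Z$ contains both of~$v,w$ or neither. In the first case both have in-degree at most one, and so does the new vertex. The in-degrees of all other vertices are unchanged. Hence~$z$ stays singular.
\end{proof}

\begin{proof}[Proof of Invariant~\ref{inv:load}]
Consider first the contraction of~$v$ into~$w$. If~$v$ is a source and~$w$ has no other incoming arc, then the new vertex is a source with supply~$\ell(w)\leq\frac52$. In every other case, $w$ is neither a source nor protected, so the new vertex has load~$\ell(w)\leq\frac32$. Now let~$z\notin\{v,w\}$ be protected, with in-neighbor~$r$. Then~$r\neq v$, since the only outgoing arc of~$v$ enters~$w$, and~$r\neq w$, since~$r$ is a source. So~$z$ stays protected. The other two alternatives in the invariant are unaffected for vertices outside~$\{v,w\}$.

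A split or a clean-up raises no load. Sources remain sources, and their supplies do not change. A protected vertex either stays protected or loses its incoming arc, in which case it becomes a source of load at most~$\frac52$.

An augmentation changes no supplies. By~\eqref{eq:increase}, a vertex whose load increases either is protected, and stays so, or had load less than~$1$ and now has load less than~$\frac32$.
\end{proof}

\begin{proof}[Proof of Invariant~\ref{inv:marked}]
In a split, $u_1$ and~$u_2$ have incoming arcs and are thus unmarked beforehand. Each receives one splitting arc and becomes a source whose supply equals its former load, which is at least~$1$.

A marked vertex has positive supply and is never discarded. It has no incoming arc, so nothing is contracted into it. It remains to consider the contraction of a marked vertex~$v$ into a vertex~$w$, which is unmarked because it has an incoming arc. The arc~$(v,w)$ carries~$b(v)\geq1$. If~$w$ had a second incoming arc, it would be a merge vertex of load greater than~$1$, contradicting Invariant~\ref{inv:nonsingular}. Hence the new vertex is again a source with supply at least~$1$, and exactly one splitting arc enters its block.
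\end{proof}

Next we bound the number of iterations.

\begin{lemma}
\label{lem:termination}
The Splitting Algorithm terminates after~$O(nm)$ iterations.
\end{lemma}

\begin{proof}
Every contraction, every split, and every augmentation with~$\mu\leq\frac12$ removes an arc from~$H$. There are thus at most~$m$ such iterations. We show that at most~$n$ augmentations with~$\mu>\frac12$ can occur in a row.

Such an augmentation has~$\Delta<\mu$ and leaves the digraph~$H$ unchanged. Call an arc \emph{heavy} if it enters a merge vertex and carries more than~$\frac12$. By Invariant~\ref{inv:nonsingular}, every merge vertex has at most one heavy incoming arc, so there are at most~$n$ heavy arcs. The arc that attains the minimum in the definition of~$\Delta$ ceases to be heavy.

It suffices to show that no arc becomes heavy. Let~$a$ be a forward arc of~$Q$ entering a merge vertex~$v$. By Lemma~\ref{lem:walk}(b), a backward arc of~$Q$ also enters~$v$, and by the choice of~$\Delta$ it still carries at least~$\frac12$ afterwards. Since~$\ell(v)\leq1$, the arc~$a$ then carries at most~$\frac12$.
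\end{proof}

We can now state and prove our main result.

\begin{theorem}
\label{thm:main}
Given a flow~$x$ of congestion at most~$1$, one can compute in polynomial time a splitting forest of weight at most~$5/2$ within the support of~$x$. Consequently, one obtains a halfluent flow of congestion less than~$5$ whose support is contained in that of~$x$ and has no undirected cycle.
\end{theorem}

\begin{proof}
Each iteration takes~$O(n+m)$ additions and comparisons, so the running time is polynomial by Lemma~\ref{lem:termination}. Consider the moment when the algorithm reaches Step~\ref{step:final}.

A discarded block had supply zero, and hence demand zero by Invariant~\ref{inv:flow}. So the remaining blocks cover all vertices of positive demand. Property~(F1) holds because every contraction joins the root of one block to a vertex of another.

Every open vertex has at least two outgoing arcs by~\eqref{eq:two-arcs}, so Step~\ref{step:final} can be carried out. The splitting arcs chosen earlier end in marked blocks, which were not discarded. This gives~(F2).

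Since~$H$ has no merge vertex, at most one of the new splitting arcs enters any given block. A block entered by such an arc is not a source, so by Invariant~\ref{inv:marked} no earlier splitting arc enters it. Together with the last part of that invariant, this gives~(F3).

Finally, the block~$B$ of a vertex~$v$ satisfies~$d(B)\leq b(v)\leq\ell(v)\leq\frac52$ by Invariants~\ref{inv:flow} and~\ref{inv:load}. The second statement follows from Lemma~\ref{lem:forest} with~$W=\frac52$ and~$\beta=\frac12$.
\end{proof}

A fractional flow of minimum congestion can be found by linear programming, and its congestion is a lower bound for every halfluent flow. Scaling the demands gives the following.

\begin{corollary}
The congestion gap of halfluent flows is at most~$5$, and there is a $5$-approximation algorithm for finding a halfluent flow of minimum congestion.
\end{corollary}

\subsection{Further observations}

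\paragraph{Other splitting ratios.}
The splitting forest is computed without reference to the ratio in which flow is divided. By Lemma~\ref{lem:forest}, the same forest has congestion less than~$\frac{5}{2(1-\beta)}$ whenever no splitting arc receives more than a $\beta$-fraction of the load of its tail. The ratios may differ between vertices and may be chosen by an adversary. If every split is required to have the ratio~$\beta:(1-\beta)$, the congestion gap is at least~$\frac{1}{1-\beta}$; see Appendix~\ref{app:lower}. Our bound is thus within a factor~$5/2$ of the truth for every~$\beta\in[\frac12,1)$.

\paragraph{Shortest path routing.}
Under ECMP, the next hops of a router are determined by shortest paths for given arc weights. The flow of Theorem~\ref{thm:main} arises in this way from integral weights between~$1$ and~$n$; see Appendix~\ref{app:weights}. Hence, for a single destination and routers of equal capacity, ECMP with suitable weights comes within a factor~$5$ of an optimal fractional flow.

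\section{Arc costs and number of splitting vertices}
\label{sec:beyond}

Throughout this section, we assume that the instance admits a flow of congestion at most~$1$.

\subsection{Flows of small cost}

Let~$c\in\mathbb{R}^A_{\geq0}$ be arc costs, and let~$\OPT$ be the minimum of~$c^\top x$ over all fractional flows~$x$ of congestion at most~$1$. The Splitting Algorithm ignores costs, but it stays within the support of its input. Linhares and Swamy~\cite{LS} showed in a general setting that such rounding algorithms yield bicriteria guarantees. The proof below is their argument, specialized to flows.

\begin{theorem}
\label{thm:cost}
For every~$\varepsilon>0$, one can compute in polynomial time a halfluent flow of cost at most~$(1+\varepsilon)\OPT$ and congestion less than~$5(1+1/\varepsilon)$.
\end{theorem}

\begin{proof}
Let~$K\coloneqq1+1/\varepsilon$, and let~$P$ be the polyhedron of all flows. Compute a cheapest flow~$x$ of congestion at most~$K$. By linear programming duality, there are multipliers~$\lambda_v\geq0$, for~$v\in V$, such that~$x$ minimizes the affine function
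\[
\Phi(z)\coloneqq c^\top z+\sum_{v\in V}\lambda_v\ell_z(v)
\]
over~$P$, and~$\ell_x(v)=K$ whenever~$\lambda_v>0$. Let~$\Lambda\coloneqq\sum_v\lambda_v$. Comparing~$x$ with a cheapest flow of congestion at most~$1$ gives
\[
c^\top x+K\Lambda=\Phi(x)\leq\OPT+\Lambda .
\]
As~$c^\top x\geq0$, we get~$\Lambda\leq\OPT/(K-1)=\varepsilon\,\OPT$, and so~$\Phi(x)\leq(1+\varepsilon)\OPT$.

Let~$z$ be any flow whose support is contained in that of~$x$. For small~$\eta>0$, the vector~$x+\eta(x-z)$ lies in~$P$. The minimality of~$\Phi(x)$ then implies~$\Phi(z)\leq\Phi(x)$, and therefore~$c^\top z\leq\Phi(z)\leq(1+\varepsilon)\OPT$. It remains to apply Theorem~\ref{thm:main} to the flow~$x/K$ for the demands~$d/K$, and to scale the result by~$K$.
\end{proof}

For~$\varepsilon=1$, this gives cost at most~$2\,\OPT$ and congestion less than~$10$. If bifurcated flows suffice, we may instead apply the theorem of~\cite{DSVW} to the support of~$x$, which gives the same cost bound with congestion at most~$2(1+1/\varepsilon)$.

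\subsection{Flows with few splitting vertices}

The flow of Theorem~\ref{thm:main} is split at no more than~$k-1$ vertices, while a confluent flow is split nowhere. The next theorem describes the range in between. It shows in particular that~$\Omega(k)$ splitting vertices are needed for constant congestion in the worst case.

\begin{theorem}
\label{thm:few}
Let~$q\in\{0,\dots,k-1\}$ and~$\tau\coloneqq k/(q+1)$. One can compute in polynomial time a halfluent flow of congestion less than~$\frac{15}{2}+\frac52\log_2\tau$ in which at most~$q$ vertices use two outgoing arcs. Conversely, there is an instance with~$k$ sinks and a fractional flow of congestion~$1$ in which every flow that uses more than one outgoing arc at no more than~$q$ vertices has congestion at least~$H_{\lfloor\tau\rfloor}$.
\end{theorem}

\begin{proof}
Take the splitting forest of Theorem~\ref{thm:main}, and view its blocks as rooted binary trees under the parent relation. Let~$\nu(B)$ be the number of leaves in the subtree of a block~$B$. Call~$B$ \emph{large} if~$\nu(B)\geq\tau$, and \emph{small} otherwise. The parent of a large block is large.

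At every block with two large children, we keep both splitting arcs and divide the load equally. At every other inner block~$B$, we keep only the arc to a child with the smaller value of~$\nu$ and send the whole load along it. This child is small and has at most~$\nu(B)/2$ leaves.

Suppose that~$s\geq1$ blocks keep both arcs. Then the forest formed by the large blocks has at least~$s+1$ leaves. Their subtrees in the original forest are disjoint, and each contains at least~$\tau$ sinks. Hence~$(s+1)\tau\leq k$, that is,~$s\leq q$.

A large block receives either nothing or half of the load of its parent's root. As in Lemma~\ref{lem:forest}, all loads in large blocks are therefore less than~$5$. For a small block~$B_1$, let~$B_1,\dots,B_j$ be the longest sequence of small blocks in which~$B_{i+1}$ is the parent of~$B_i$ and the arc between them was kept. Then~$\nu(B_{i+1})\geq2\nu(B_i)$, so~$2^{j-1}\leq\nu(B_j)<\tau$. The block~$B_j$ receives flow only from a large parent, if at all, and thus receives less than~$5$. So the loads in~$B_1$ are less than
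\[
5+\tfrac52\,j<\tfrac{15}{2}+\tfrac52\log_2\tau .
\]

For the converse, take~$q+1$ disjoint copies of the instance of~\cite{CKLRSV} with~$\lfloor\tau\rfloor$ sinks, and add isolated sinks to reach~$k$. A flow that is split at no more than~$q$ vertices is confluent on one of the copies, and so it has congestion at least~$H_{\lfloor\tau\rfloor}$.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}

We have shown that equal splitting between two arcs suffices for constant vertex congestion. The congestion gap of halfluent flows lies between~$2$ and~$5$, and we have not determined its exact value. We do not know an instance in which halfluent flows need congestion greater than~$2$.

Theorem~\ref{thm:cost} loses a factor~$1+\varepsilon$ in the cost. Our augmentations can in general be carried out in only one direction, which prevents us from choosing the cheaper one. We expect that the loss can be avoided.

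\begin{conjecture}
There is a constant~$C$ such that every flow of congestion at most~$1$ in an acyclic digraph is a convex combination of halfluent flows of congestion at most~$C$.
\end{conjecture}

Another question concerns networks in which the arcs, rather than the vertices, have equal capacities, and a vertex may divide its load equally among any number of outgoing arcs. Is the congestion gap bounded for a single destination? Streams that have been split must then be allowed to merge again, so splitting forests do not suffice.

\begin{thebibliography}{CKL{\etalchar{+}}07}
\small

\bibitem[AMO93]{AMO}
R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin.
\emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.

\bibitem[CKL+07]{CKLRSV}
J.~Chen, R.~D. Kleinberg, L.~Lov\'asz, R.~Rajaraman, R.~Sundaram, and A.~Vetta.
(Almost) tight bounds and existence theorems for single-commodity confluent flows.
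\emph{Journal of the ACM} 54(4), 2007.

\bibitem[CKS17]{CKS}
M.~Chiesa, G.~Kindler, and M.~Schapira.
Traffic engineering with Equal-Cost-MultiPath: An algorithmic perspective.
\emph{IEEE/ACM Transactions on Networking} 25(2):779--792, 2017.

\bibitem[CRS06]{CRS}
J.~Chen, R.~Rajaraman, and R.~Sundaram.
Meet and merge: Approximation algorithms for confluent flows.
\emph{Journal of Computer and System Sciences} 72(3):468--489, 2006.

\bibitem[DGG99]{DGG}
Y.~Dinitz, N.~Garg, and M.~X. Goemans.
On the single-source unsplittable flow problem.
\emph{Combinatorica} 19(1):17--41, 1999.

\bibitem[DMS26]{DMS}
S.~Debgupta, S.~Morell, and M.~Skutella.
Unsplittable transshipments. arXiv:2602.07230, 2026.

\bibitem[DSVW07]{DSVW}
P.~Donovan, F.~B. Shepherd, A.~Vetta, and G.~Wilfong.
Degree-constrained network flows.
In \emph{Proceedings of STOC}, pages 681--688, 2007.

\bibitem[FT04]{FT}
B.~Fortz and M.~Thorup.
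Increasing Internet capacity using local search.
\emph{Computational Optimization and Applications} 29(1):13--48, 2004.

\bibitem[LS16]{LS}
A.~Linhares and C.~Swamy.
Approximating min-cost chain-constrained spanning trees: A reduction from weighted to unweighted problems.
In \emph{Proceedings of IPCO}, 2016. arXiv:1605.03203.

\bibitem[S\'eg09]{Seguin}
L.~S\'eguin-Charbonneau.
\emph{Confluent, Bifurcated and Unsplittable Flows}. Master's thesis, McGill University, 2009.

\bibitem[She09]{Shepherd}
F.~B. Shepherd.
Single-sink multicommodity flow with side constraints.
In \emph{Research Trends in Combinatorial Optimization}, pages 429--450. Springer, 2009.

\bibitem[SV17]{SV}
F.~B. Shepherd and A.~Vetta.
The inapproximability of maximum single-sink unsplittable, priority and confluent flow problems.
\emph{Theory of Computing} 13(20):1--25, 2017.

\bibitem[SVW15]{SVW}
F.~B. Shepherd, A.~Vetta, and G.~Wilfong.
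Polylogarithmic approximations for the capacitated single-sink confluent flow problem.
In \emph{Proceedings of FOCS}, 2015.

\end{thebibliography}

\begin{appendices}

\section{Lower bound for a prescribed ratio}
\label{app:lower}

The following example extends the lower bound of~\cite{DSVW} for bifurcated flows, which is the case~$\beta=\frac12$. Let~$D$ be a complete $p$-ary tree of depth~$h$, directed away from its root, whose leaves are the sinks. The root has demand~$1$, and every other vertex has demand~$1-1/p$. If every inner vertex divides its load equally among its~$p$ children, all loads equal~$1$.

Now consider a flow in which every inner vertex sends at least a $\beta$-fraction of its load along a single arc. Following such arcs from the root, we meet loads~$L_0=1$ and~$L_{i+1}\geq1-1/p+\beta L_i$. Hence
\[
L_h\geq\Bigl(1-\frac1p\Bigr)\bigl(1+\beta+\dots+\beta^h\bigr),
\]
and the right-hand side tends to~$1/(1-\beta)$ as~$p$ and~$h$ grow.

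\section{Realizing a splitting forest by arc weights}
\label{app:weights}

Let~$F$ be the arc set of a splitting forest. Every maximal directed path in~$F$ ends at a sink. For a vertex~$v$ in a block, let~$\pi(v)$ be the largest number of arcs on a directed path in~$F$ from~$v$ to a sink. Give each arc~$(u,v)\in F$ the weight~$\pi(u)-\pi(v)\geq1$, and give every other arc of the original digraph the weight~$n$.

Every path in~$F$ from~$v$ to a sink has weight exactly~$\pi(v)\leq n-1$, while every path that uses an arc outside~$F$ has weight at least~$n$. The outgoing arcs of~$v$ that lie on shortest paths to~$S$ are therefore exactly its outgoing arcs in~$F$. Vertices outside the blocks have no demand and receive no flow. Dividing all loads equally among the arcs on shortest paths thus produces the halfluent flow of Lemma~\ref{lem:forest}.

\end{appendices}

\end{document}
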